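\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\slm}{\mathfrak{sl}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\e}{\tilde{e}}
\newcommand{\f}{\tilde{f}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\lc}{lc}

\begin{document}

\title[KLR algebras of type $A_n$, tableaux and minors]
{Khovanov-Lauda-Rouquier algebras of type $A_n$, \\
semistandard tableaux and $2\times 2$ minors}
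\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang and Park attached an induced module to each semistandard tableau and
proved that taking its head gives an isomorphism from the tableau crystal
$\mathbf{B}(\lambda)$ to the crystal of irreducible modules over the
cyclotomic Khovanov-Lauda-Rouquier algebra $R^\lambda$ of type $A_n$, and
likewise for $\mathbf{B}(\infty)$ and $R$. We give a short proof of this
theorem by comparing the irreducible characters with products of $2\times2$
minors having the same leading monomials. The proof needs no commutation or
irreducibility results for products of segment modules, and it does not assume
that the crystals of irreducible modules are isomorphic to $B(\lambda)$ and
$B(\infty)$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be the Khovanov-Lauda-Rouquier algebra of type $A_n$ \cite{KL09, R08}
and let $R^\lambda$ be its cyclotomic quotient at a dominant integral weight
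$\lambda$. Induction and restriction define Kashiwara operators on the sets
$\mathfrak{B}(\infty)$ and $\mathfrak{B}(\lambda)$ of irreducible graded
modules over these algebras. By a theorem of Lauda and Vazirani \cite{LV11},
valid in all symmetrizable types, the resulting crystals are isomorphic to
$B(\infty)$ and $B(\lambda)$.

In \cite{KP11}, Kang and Park made these isomorphisms explicit. Realize
$B(\lambda)$ as the set $\mathbf{B}(\lambda)$ of semistandard tableaux of shape
$\lambda$, and $B(\infty)$ as the set $\mathbf{B}(\infty)$ of marginally large
tableaux. A tableau $T$ determines an outer tensor product $\nabla_T$ of
one-dimensional \emph{segment modules}, one for each box. Their main result
\cite[Theorems 4.5, 4.8 and 5.1]{KP11} says that $\hd\ind\nabla_T$ is
irreducible, that it is an $R^\lambda$-module when $T\in\mathbf{B}(\lambda)$,
and that $T\mapsto\hd\ind\nabla_T$ defines crystal isomorphisms
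$$
\Phi_\lambda:\mathbf{B}(\lambda)\overset{\sim}{\longrightarrow}
\mathfrak{B}(\lambda),\qquad
\Phi_\infty:\mathbf{B}(\infty)\overset{\sim}{\longrightarrow}
\mathfrak{B}(\infty).
$$
They prove a linking rule, a duality and an irreducibility theorem for products
of segment modules, use these to follow one path from $T$ to the highest weight
vector, and conclude by the theorem of Lauda and Vazirani. The extension to
classical types by Benkart, Kang, Oh and Park \cite{BKOP14} also rests on
commutation isomorphisms and on that irreducibility theorem. Earlier, Vazirani
\cite{V02} had obtained the corresponding signature rules and the description
of cyclotomic modules for generic affine Hecke algebras, again by analyzing
induced modules. Kleshchev and Ram \cite{KR11} realized the irreducible
$R$-modules as heads of induced modules using Lyndon words, without describing
the Kashiwara operators.

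In this paper, we prove the theorem of Kang and Park by linear algebra in a
polynomial ring. A tableau is recorded by a monomial in the entries of a
generic unitriangular matrix. The irreducible characters form a basis of this
ring, with one element for each leading monomial, and $i$-restriction acts as a
column operation. We obtain a second basis by replacing, in each monomial,
every pair of factors matched by the signature rule with the corresponding
$2\times2$ minor. A column operation kills these minors, so the second basis
visibly obeys the signature rule. Since the two bases have the same leading
monomials, the first obeys it too (Proposition \ref{Prop: comparison}). The
leading coefficients in this comparison show that the heads are irreducible,
and the same comparison for rows shows that the cyclotomic condition is column
strictness.

The representation theory we need is listed in Section \ref{Sec: KLR}. It
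consists of three foundational results of \cite{KL09} (the shuffle formula, the
number of irreducible modules, and the basic properties of $\e_i,\f_i$ for a
single $i$) and an elementary lemma on Jordan blocks, whose proof we recall.
No result of \cite{BKOP14, KP11, KR11, V02} is used. Nor is the theorem of
Lauda and Vazirani, which in type $A_n$ becomes a consequence.

Several ingredients are borrowed. Labelling irreducible modules by their
largest words is the method of Leclerc \cite{Lec04} and Kleshchev and Ram
\cite{KR11}, and Lemma \ref{Lem: words} is an easy case of a classical fact on
shuffles of Lyndon words \cite{Rad79}. Our adapted bases are a one-operator
variant of the perfect bases of Berenstein and Kazhdan \cite{BK07}, and formula
\eqref{Eq: top} is standard in that theory; see, for example, \cite{Fei23}.
Matching two labellings of irreducible modules through bases of a Grothendieck
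group is in the spirit of Ariki \cite{A06}. The products of minors are
specializations of the dual canonical basis for matrices with two rows or
columns \cite{B06, FK97}, although we do not use this. The passage from
tableaux to monomials is the usual one to multisegments \cite{CT15}. Our
contribution is the observation that comparing the two bases proves the whole
theorem.

Section \ref{Sec: tableaux} rewrites the tableau crystals in terms of
monomials, and Section \ref{Sec: minors} contains the comparison of bases.
Section \ref{Sec: KLR} collects the facts on $R$ and $R^\lambda$. The
isomorphisms $\Phi_\infty$ and $\Phi_\lambda$ are established in Sections
\ref{Sec: infty} and \ref{Sec: lambda}, respectively.

\section{The crystals $B(\lambda)$, $B(\infty)$ and monomials}
\label{Sec: tableaux}

In this section, we fix notation and express the signature rule in terms of
monomials. Let $I=\{1,\ldots,n\}$. Denote by
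$\alpha_i=\epsilon_i-\epsilon_{i+1}$ and $h_i$ $(i\in I)$ the simple roots and
coroots of $\slm_{n+1}$, and by $Q^+$ the monoid generated by the $\alpha_i$.
A dominant integral weight $\lambda$ is regarded as a partition
$\lambda_1\ge\cdots\ge\lambda_{n+1}=0$ with
$\lambda(h_i)=\lambda_i-\lambda_{i+1}$. All the crystals in this paper satisfy
\begin{equation}\label{Eq: axioms}
\varphi_i(b)=\ve_i(b)+\langle h_i,\wt b\rangle,\qquad
\f_ib=b'\iff\e_ib'=b
\end{equation}
for any elements $b,b'$. Hence a bijection between them is an isomorphism as
soon as it preserves $\wt$ and $\ve_i$ and commutes with $\e_i$.

The crystal $\mathbf{B}(\lambda)$ consists of the semistandard tableaux of
shape $\lambda$ with entries at most $n+1$ \cite{HK02, KN94}. An entry $b$
contributes $\epsilon_b$ to the weight. Read the rows of $T$ from top to
bottom, each from right to left, and write $+$ for each $i$ and $-$ for each
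$i+1$. Match and cancel adjacent pairs $(+,-)$ until the sequence has the form
$-\cdots-+\cdots+$. Then $\ve_i(T)$ is the number of unmatched signs $-$. The
operator $\e_i$ changes the entry at the rightmost of them to $i$, and
$\e_iT=0$ if there is none. Reading by columns gives the same crystal
\cite[Chapter 7]{HK02}.

A semistandard tableau with $n$ rows and entries at most $n+1$ is
\emph{marginally large} if, for each $a\in I$, the number of entries $a$ in row
$a$ is one more than the length of row $a+1$. These tableaux form the crystal
$\mathbf{B}(\infty)$ \cite{HL08, Lee07}. Here an entry $b$ in row $a$
contributes $\epsilon_b-\epsilon_a$ to the weight. One computes $\ve_i$ and
$\e_i$ as above, and then restores marginal largeness by adjusting the numbers
of entries $a$ in the rows $a$. (In \cite{KP11} these tableaux are padded on
the left with columns $1,\ldots,n$, which does not affect the unmatched signs
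$-$.)

Consider the polynomial ring
$$
A=\Q[\,z_{ab}\mid 1\le a<b\le n+1\,],
$$
graded by $Q^+$ with $|z_{ab}|=\epsilon_a-\epsilon_b$, and let $\Mon$ be its
set of monomials. Put $z_{aa}=1$. For a semistandard tableau $T$, define
$z^T\in\Mon$ to be the product of one factor $z_{ab}$ for each box, where $a$
is the row of the box and $b$ is its entry.

For $i\in I$, we label the entries of two adjacent columns, or of two adjacent
rows, of the unitriangular matrix $(z_{ab})$ as follows:
\begin{align*}
\text{(C)}\qquad u_t&=z_{t,i+1}, & v_t&=z_{t,i} & &(1\le t\le r:=i),\\
\text{(R)}\qquad u_t&=z_{i,n+2-t}, & v_t&=z_{i+1,n+2-t} & &(1\le t\le r:=n+1-i).
\end{align*}
In both cases $v_r=1$, while $u_1,v_1,\ldots,u_{r-1},v_{r-1},u_r$ are distinct
variables. Given $m\in\Mon$, list its factors among these variables in this
order, with multiplicity. Give each $u_t$ the sign $-$ and each $v_t$ the sign
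$+$, and match the signs as above. This yields a factorization
\begin{equation}\label{Eq: factorization}
m=m_0\cdot\prod_{(s,t)}v_su_t\cdot u_{t_1}\cdots u_{t_k}
\qquad(t_1\le\cdots\le t_k).
\end{equation}
The middle product runs over the matched pairs, each of which has $s<t$, the
$u_{t_j}$ are unmatched, and $m_0$ involves no $u_t$. Set $\ve(m)=k$. Let
$\e m$ be obtained by replacing the rightmost unmatched factor $u_{t_k}$ with
$v_{t_k}$, and let $\e m=0$ if $k=0$. We write $\ve_i,\e_i$ for $\ve,\e$ in
case (C), and $\ve_i^*$ for $\ve$ in case (R).

A sign $-$ that immediately follows an unmatched $-$ is itself unmatched. So
the replaced factor is the last copy of $u_{t_k}$, and the list remains in
order. If $t_k<r$, the new sign is the leftmost unmatched $+$. If $t_k=r$, the
last sign is deleted and there is no unmatched $+$. In either case $m$ can be
recovered from $\e m$, the matched pairs are unchanged, and $\ve(\e m)=k-1$.
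Consequently the monomial
\begin{equation}\label{Eq: m+}
m^+:=\e^{\,k}m=m_0\,v_{t_1}\cdots v_{t_k}\cdot\prod_{(s,t)}v_su_t
\end{equation}
has the same matched pairs as $m$, and the map $m\mapsto(\ve(m),m^+)$ is
injective.

\begin{Lem}\label{Lem: tableaux}
The map $T\mapsto z^T$ gives bijections
$$
\mathbf{B}(\infty)\longrightarrow\Mon,\qquad
\mathbf{B}(\lambda)\longrightarrow
\{m\in\Mon\mid\ve_i^*(m)\le\lambda(h_i)\text{ for all }i\in I\}.
$$
The weight of $T$ is $-|z^T|$ in the first case and $\lambda-|z^T|$ in the
second. In both cases $\ve_i(T)=\ve_i(z^T)$, and $z^{\e_iT}=\e_iz^T$ when this
number is positive.
\end{Lem}

\begin{proof}
The weights are clear. The sign sequence of $T$ is that of $z^T$ in case (C),
followed by a $+$ for each $i$ in row $i$ and then a $-$ for each $i+1$ in row
$i+1$. Each of the latter entries lies below one of the former, so the extra
signs $-$ are matched with extra signs $+$. This proves the last assertion,
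since the entries $a$ in row $a$ do not affect $z^T$.

Let $m=\prod_{a<b}z_{ab}^{m_{ab}}$. The equation $z^T=m$ says that row $a$ has
$m_{ab}$ entries $b$ for each $b>a$. Building the rows from the bottom up, we
find exactly one marginally large tableau with this property. Its columns are
strict because every box of row $a+1$ lies below an entry $a$.

For shape $\lambda$, the number of entries $a$ in row $a$ has to be
$m_{aa}:=\lambda_a-\sum_{b>a}m_{ab}$. So there is at most one $T$, and it
exists if and only if all $m_{aa}\ge0$ and the columns are strict, that is,
$$
\sum_{b=i+1}^{c}m_{i+1,b}\le\sum_{b=i}^{c-1}m_{ib}\qquad(1\le i<c\le n+1).
$$
The cases $c=i+1$ give $m_{11}\ge\cdots\ge m_{n+1,n+1}=0$, so the condition
$m_{aa}\ge0$ is redundant. The displayed inequality can be rewritten as
$$
\sum_{b\ge c}m_{ib}-\sum_{b>c}m_{i+1,b}\le\lambda(h_i).
$$
The left side is the excess of $-$ over $+$ in the sign sequence of case (R),
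counted up to the end of the block $z_{ic}^{m_{ic}}$. Its maximum over $c$ is
the largest excess of any initial segment, which is the number $\ve_i^*(m)$ of
unmatched signs $-$.
\end{proof}

\begin{Exa}\label{Ex: 1}
Let $n=3$, $\lambda=(3,2,1)$ and
$$
T=\begin{array}{ccc}1&3&4\\3&4\\4\end{array},\qquad
z^T=z_{14}\,z_{13}\,z_{24}\,z_{23}\,z_{34}.
$$
For $i=3$ in case (C), these five factors carry the signs $-+-+-$. The matched
pairs are $z_{13}z_{24}$ and $z_{23}z_{34}$. Thus $\ve_3(z^T)=1$, and $\e_3$
replaces $z_{14}$ with $z_{13}$.
\end{Exa}

\section{Adapted bases and $2\times2$ minors}\label{Sec: minors}

This section contains the main step of the proof. Fix $i\in I$ and one of the
cases (C), (R). Let $D$ be the derivation of $A$ which sends $u_t$ to $v_t$ for
$1\le t\le r$ and kills all other variables. We denote it by $D_i$ in case (C)
and by $D_i^*$ in case (R). It lowers degrees by $\alpha_i$, so for
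$0\ne f\in A$ we may define
$$
\ell(f)=\max\{k\ge0\mid D^kf\ne0\},\qquad f^+=\frac{D^{\ell(f)}f}{\ell(f)!}.
$$

Order the variables by declaring $z_{ab}>z_{a'b'}$ if $a>a'$, or if $a=a'$ and
$b>b'$. Give $\Mon$ the lexicographic order: $m>m'$ if the largest variable
whose exponents in $m$ and $m'$ differ occurs more often in $m$. This order is
compatible with multiplication. The \emph{leading monomial} of $f$ is the
largest one occurring in $f$, and $\lc(f)$ denotes its coefficient.

\begin{Def}\
\begin{enumerate}
\item A family $(g_m)_{m\in\Mon}$ in $A$ is \emph{triangular} if each $g_m$ is
homogeneous with leading monomial $m$.
\item A basis $G$ of $A$ is \emph{$D$-adapted} if $g^+\in G$ for all $g\in G$
and the map $g\mapsto(\ell(g),g^+)$ is injective on $G$.
\end{enumerate}
\end{Def}

The homogeneous components of $A$ are finite dimensional, so every triangular
family is a basis. Using the factorization \eqref{Eq: factorization}, define
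$$
p_m=m_0\cdot\prod_{(s,t)}(v_su_t-u_sv_t)\cdot u_{t_1}\cdots u_{t_k}.
$$

\begin{Lem}\label{Lem: minors}
The family $(p_m)$ is a triangular $D$-adapted basis, and
$$
\lc(p_m)=1,\qquad\ell(p_m)=\ve(m),\qquad p_m^+=p_{m^+}.
$$
\end{Lem}

\begin{proof}
For $s<t$, the minor $v_su_t-u_sv_t$ is homogeneous. Its largest variable is
$u_t$ in case (C) and $v_s$ in case (R), so its leading monomial is $v_su_t$.
Hence $p_m$ has leading monomial $m$, with coefficient $1$.

The derivation $D$ kills $m_0$, the minors and all the $v_t$, and
$D^k(u_{t_1}\cdots u_{t_k})=k!\,v_{t_1}\cdots v_{t_k}$. Therefore $\ell(p_m)=k$,
and $p_m^+=p_{m^+}$ by \eqref{Eq: m+}. The basis is adapted because
$m\mapsto(\ve(m),m^+)$ is injective.
\end{proof}

\begin{Exa}
For the monomial $m=z^T$ of Example \ref{Ex: 1} and $D=D_3$, we have
$$
p_m=z_{14}\,(z_{13}z_{24}-z_{14}z_{23})(z_{23}z_{34}-z_{24}),
$$
and applying $D_3$ just changes the first factor to $z_{13}$.
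\end{Exa}

\begin{Prop}\label{Prop: comparison}
Every triangular $D$-adapted basis $(g_m)$ of $A$ satisfies
$$
\ell(g_m)=\ve(m),\qquad g_m^+=g_{m^+},\qquad\lc(g_m)=\lc(g_{m^+}).
$$
\end{Prop}

\begin{proof}
Let $G$ be any $D$-adapted basis, let $f=\sum_{g\in G}c_g\,g$ be nonzero, and
let $k$ be the largest $\ell(g)$ with $c_g\ne0$. Then $D^{k+1}f=0$ and
$D^kf/k!=\sum_{\ell(g)=k}c_g\,g^+$. The $g^+$ in this sum are distinct elements
of $G$, so nothing cancels. Thus
\begin{equation}\label{Eq: top}
\ell(f)=\max\{\ell(g)\mid c_g\ne0\},\qquad
f^+=\sum_{\ell(g)=\ell(f)}c_g\,g^+.
\end{equation}

We apply this to both bases $(p_m)$ and $(g_m)$. By triangularity, $p_m$ occurs
in the expansion of $g_m$, with coefficient $\lc(g_m)$, and $g_m$ occurs in the
expansion of $p_m$. The first formula in \eqref{Eq: top} gives
$\ell(g_m)\ge\ell(p_m)\ge\ell(g_m)$, so $\ell(g_m)=\ve(m)$.

Write $g_m^+=g_{m'}$. By the second formula, $p_{m^+}$ occurs in the expansion
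of $g_{m'}$, with coefficient $\lc(g_m)$, and $g_{m'}$ occurs in the expansion
of $p_{m^+}$. Triangularity forces $m^+\le m'\le m^+$. Hence $m'=m^+$, and the
coefficient of $p_{m^+}$ in $g_{m'}$ is also equal to $\lc(g_{m^+})$.
\end{proof}

\section{Khovanov-Lauda-Rouquier algebras and their characters}\label{Sec: KLR}

We now state the facts about $R$ and $R^\lambda$ that will be used. Let
$\alpha\in Q^+$ have height $d$, and let $I^\alpha$ be the set of words
$\bi=(i_1,\ldots,i_d)$ with $\alpha_{i_1}+\cdots+\alpha_{i_d}=\alpha$. The
symmetric group $\Sigma_d$, with simple transpositions $s_t$, acts on
$I^\alpha$. The $\C$-algebra $R(\alpha)$ is generated by orthogonal idempotents
$1_\bi$ $(\bi\in I^\alpha)$ with sum $1$, elements $x_1,\ldots,x_d$ commuting
with each other and with the $1_\bi$, and $\tau_1,\ldots,\tau_{d-1}$, subject
to
\begin{gather*}
\tau_t1_\bi=1_{s_t\bi}\tau_t,\qquad
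\tau_t\tau_{t'}=\tau_{t'}\tau_t\quad(|t-t'|>1),\\
(\tau_tx_k-x_{s_t(k)}\tau_t)1_\bi
=\delta_{i_t,i_{t+1}}(\delta_{k,t}-\delta_{k,t+1})1_\bi,\\
\tau_t^21_\bi=
\begin{cases}
0&\text{if }i_t=i_{t+1},\\
(x_t+x_{t+1})1_\bi&\text{if }|i_t-i_{t+1}|=1,\\
1_\bi&\text{otherwise},
\end{cases}\\
(\tau_t\tau_{t+1}\tau_t-\tau_{t+1}\tau_t\tau_{t+1})1_\bi
=\delta_{i_t,i_{t+2}}\,\delta_{|i_t-i_{t+1}|,1}\,1_\bi.
\end{gather*}
It is graded by $\deg1_\bi=0$, $\deg x_k=2$ and
$\deg\tau_t1_\bi=-\alpha_{i_t}(h_{i_{t+1}})$. Its quotient by the ideal
generated by all $x_1^{\lambda(h_{i_1})}1_\bi$ is $R^\lambda(\alpha)$. Put
$R=\bigoplus_\alpha R(\alpha)$ and
$R^\lambda=\bigoplus_\alpha R^\lambda(\alpha)$, where $R(0)=R^\lambda(0)=\C$.
There is an algebra involution $\sigma$ of $R(\alpha)$ which reverses the words
labelling the idempotents and sends $x_k$ to $x_{d+1-k}$
\cite[Section 2.1]{KL09}.

Modules are finite dimensional and graded. Isomorphisms and composition
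multiplicities ignore grading shifts. We write $\ind$ for induction along
$R(\beta_1)\otimes\cdots\otimes R(\beta_s)\to R(\beta_1+\cdots+\beta_s)$, and
$\res$ for its right adjoint. Let $\mathcal{S}$ be the $\Q$-vector space with
basis all words in $I$. It is a commutative ring in which the product of two
words is the sum of their shuffles, counted with multiplicity. The
\emph{character} of a module $M$ is
$\ch M=\sum_\bi\dim(1_\bi M)\,\bi\in\mathcal{S}$.

For an $R(\alpha)$-module $M$, let $\Delta_{i^k}M$ be the sum of the spaces
$1_\bi M$ for which $\bi$ ends in $k$ letters $i$. It is a module over
$R(\alpha-k\alpha_i)\otimes R(k\alpha_i)$. Let $e_iM$ be the restriction of
$\Delta_iM$ to $R(\alpha-\alpha_i)$. The nilHecke algebra $R(k\alpha_i)$ has a
unique irreducible module $L(i^k)$, the quotient of $\C[x_1,\ldots,x_k]$ by the
ideal generated by the symmetric polynomials without constant term
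\cite[Section 2.2]{KL09}. It has dimension $k!$, and $x_k$ acts on it with
nilpotency index $k$.

Let $\mathfrak{B}(\infty)$ be the set of isomorphism classes of irreducible
$R$-modules. For an irreducible $R(\alpha)$-module $M$, put $\wt M=-\alpha$ and
$$
\ve_i(M)=\max\{k\mid\Delta_{i^k}M\ne0\},\qquad
\e_iM=\soc e_iM,\qquad\f_iM=\hd\ind(M\boxtimes L(i)),
$$
and define $\varphi_i$ by \eqref{Eq: axioms}. Let $\ve_i^*(M)$ be the largest
$k$ such that some word of $\ch M$ begins with $k$ letters $i$.

\begin{Thm}[Khovanov-Lauda]\label{Thm: KL}\
\begin{enumerate}
\item \cite[Section 2.6]{KL09} We have
$\ch\ind(M\boxtimes N)=\ch M\cdot\ch N$ in $\mathcal{S}$.
\item \cite[Theorem 1.1]{KL09} The number of irreducible $R(\alpha)$-modules is
$\dim U_q^-(\slm_{n+1})_{-\alpha}$.
\item \cite[Section 3.2]{KL09} Let $M,N$ be irreducible and $k=\ve_i(M)$. Then
$\f_iM$ is irreducible, and if $k>0$, then $\e_iM$ is irreducible with
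$\ve_i(\e_iM)=k-1$. Moreover,
$$
\f_iN\cong M\iff\e_iM\cong N,\qquad
\Delta_{i^k}M\cong\e_i^{\,k}M\boxtimes L(i^k).
$$
\end{enumerate}
\end{Thm}

By the Poincar\'e-Birkhoff-Witt theorem, the number in (2) equals the number of
monomials of degree $\alpha$ in $A$. The next lemma is from
\cite[Section 2]{LV11}; we include its short proof.

\begin{Lem}\label{Lem: cyclotomic}
An irreducible $R(\alpha)$-module $M$ factors through $R^\lambda(\alpha)$ if
and only if $\ve_i^*(M)\le\lambda(h_i)$ for all $i\in I$.
\end{Lem}

\begin{proof}
It suffices to show that $x_1$ has nilpotency index $\ve_i^*(M)$ on
$\bigoplus_{i_1=i}1_\bi M$. After twisting by $\sigma$, the claim is that $x_d$
has index $k=\ve_i(M)$ on $\Delta_iM$. If $k=0$, this space is zero. Otherwise
$x_d$ has index $k$ on the subspace $\Delta_{i^k}M\cong N\boxtimes L(i^k)$,
where $N=\e_i^{\,k}M$. This subspace generates $M$, so
$M=\sum_w\tau_w\Delta_{i^k}M$ by \cite[Proposition 2.16]{KL09}. Here $w$ runs
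over the minimal length representatives of
$\Sigma_d/(\Sigma_{d-k}\times\Sigma_k)$, and $\tau_w$ is the product of the
$\tau_t$ along a reduced expression. No word of $\ch N$ ends in $i$, so only
the $w$ with $w(d)=d$ contribute to $\Delta_iM$. For these, $\tau_w$ commutes
with $x_d$. Hence $x_d^k$ kills $\Delta_iM$.
\end{proof}

\section{Irreducible $R$-modules and the crystal $B(\infty)$}\label{Sec: infty}

In this section, we apply Proposition \ref{Prop: comparison} to the irreducible
characters. For $a<b$, put $\bi_{ab}=(a,a+1,\ldots,b-1)$. The \emph{segment
module} $\nabla_{ab}$ is the one-dimensional module with character $\bi_{ab}$
on which all $x_k$ and $\tau_t$ act as zero. Write a monomial as
$m=z_{a_1b_1}\cdots z_{a_sb_s}$ with $z_{a_1b_1}\ge\cdots\ge z_{a_sb_s}$, and
define
$$
\nabla_m=\nabla_{a_1b_1}\boxtimes\cdots\boxtimes\nabla_{a_sb_s},\qquad
\bi(m)=\bi_{a_1b_1}*\cdots*\bi_{a_sb_s},
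$$
where $*$ is concatenation. For $m=1$, these are the trivial $R(0)$-module and
the empty word. For a tableau $T$, set $\nabla_T=\nabla_{z^T}$. Thus the rows
are taken from bottom to top, each from right to left, and $\nabla_T$ is the
module defined in \cite{KP11}.

We order words of equal length lexicographically, reading from the left.

\begin{Lem}\label{Lem: words}\
\begin{enumerate}
\item If $m>m'$ and $|m|=|m'|$, then $\bi(m)>\bi(m')$.
\item The largest word occurring in $\ch\ind\nabla_m$ is $\bi(m)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) After cancelling common initial factors, we may assume that the first
factors of $m$ and $m'$ satisfy $z_{ab}>z_{a'b'}$. If $a>a'$, the first letters
decide. Otherwise $a=a'$ and $b>b'$. Then both words begin with $\bi_{ab'}$,
and the next letter is $b'>a$ in $\bi(m)$ but at most $a$ in $\bi(m')$.

(2) By Theorem \ref{Thm: KL} (1), the words that occur are the shuffles of
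$\bi_{a_1b_1},\ldots,\bi_{a_sb_s}$, and $\bi(m)$ is one of them. Let $s>0$, put
$(a,b)=(a_1,b_1)$, and let $\bj\ge\bi(m)$ be a shuffle. Every factor begins
with a letter at most $a$, so $\bj$ begins with $a$. Suppose that $\bj$ begins
with $a,\ldots,c-1$, all taken from one factor, where $a<c<b$. The next letter
either continues this factor and equals $c$, or starts another factor and is at
most $a$. The second possibility contradicts $\bj\ge\bi(m)$. Hence $\bj$ begins
with $\bi_{ab}$, taken from one factor, and this factor is used up by the
maximality of $z_{ab}$. Induction on $s$ gives $\bj=\bi(m)$.
\end{proof}

The ring homomorphism $A\to\mathcal{S}$, $z_{ab}\mapsto\bi_{ab}$, sends $m$ to
$\ch\ind\nabla_m$. These characters have distinct largest words, so the
homomorphism is injective. From now on we regard $A$ as a subring of
$\mathcal{S}$.

Consider the operator on $\mathcal{S}$ which deletes the last letter of a word
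if that letter is $i$, and kills the word otherwise. It is a derivation,
because the last letter of a shuffle comes from one of the two factors. It
agrees with $D_i$ on the variables $z_{ab}$, hence on $A$. In the same way,
$D_i^*$ is deletion of an initial letter $i$.

For each $m\in\Mon$, choose an irreducible quotient $L(m)$ of $\ind\nabla_m$.
Let $\mu_m\ge1$ be its multiplicity as a composition factor of $\ind\nabla_m$.

\begin{Lem}\label{Lem: characters}\
\begin{enumerate}
\item The map $m\mapsto L(m)$ is a bijection $\Mon\to\mathfrak{B}(\infty)$, and
every irreducible quotient of $\ind\nabla_m$ is isomorphic to $L(m)$.
\item The characters $g_m=\ch L(m)$ form a triangular basis of $A$, with
$\lc(g_m)=1/\mu_m$.
\item This basis is $D_i$-adapted and $D_i^*$-adapted for all $i\in I$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The module $\ind\nabla_m$ is generated by a vector fixed by $1_{\bi(m)}$.
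So $\bi(m)$ occurs in the character of each nonzero quotient, and it is the
largest word there by Lemma \ref{Lem: words} (2). By Lemma \ref{Lem: words}
(1), the $L(m)$ are pairwise non-isomorphic, and by Theorem \ref{Thm: KL} (2)
they exhaust $\mathfrak{B}(\infty)$. In particular, an irreducible module is
determined by its largest word, which gives the second assertion.

(2) If $L(m')$ is a composition factor of $\ind\nabla_m$, then
$\bi(m')\le\bi(m)$, so $m'\le m$. Taking characters, we get
$$
m\in\mu_m\,g_m+\sum_{m'<m,\ |m'|=|m|}\Q\,g_{m'},
$$
and the assertion follows by induction on $m$ in each degree.

(3) Let $D=D_i$ and $k=\ve_i(L(m))$. Since $\dim L(i^k)=k!$, Theorem
\ref{Thm: KL} (3) gives
\begin{equation}\label{Eq: module top}
\ell(g_m)=k,\qquad g_m^+=\ch\e_i^{\,k}L(m).
\end{equation}
Thus $g_m^+$ belongs to the basis, and the pair $(k,g_m^+)$ determines
$L(m)\cong\f_i^{\,k}\e_i^{\,k}L(m)$. Twisting by $\sigma$ shows that reversal
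of words permutes the basis. Reversal conjugates $D_i$ into $D_i^*$, so the
basis is also $D_i^*$-adapted.
\end{proof}

\begin{Thm}\label{Thm: monomials}
Let $m\in\Mon$ and $i\in I$.
\begin{enumerate}
\item $\ve_i(L(m))=\ve_i(m)$ and $\ve_i^*(L(m))=\ve_i^*(m)$.
\item If $\ve_i(m)>0$, then $\e_iL(m)\cong L(\e_im)$.
\item $\mu_m=1$, and $\hd\ind\nabla_m\cong L(m)$ is irreducible.
\end{enumerate}
\end{Thm}

\begin{proof}
By Lemma \ref{Lem: characters}, Proposition \ref{Prop: comparison} applies to
$g_m=\ch L(m)$ for both $D_i$ and $D_i^*$. Its first formula is (1). For
$D=D_i$ and $k=\ve_i(m)$, its other two formulas say, in view of
\eqref{Eq: module top}, that
$$
\e_i^{\,k}L(m)\cong L(\e_i^{\,k}m),\qquad\mu_m=\mu_{\e_i^{\,k}m}.
$$
If $k>0$, we use the isomorphism for both $m$ and $\e_im$ to get
$\e_i^{\,k}L(m)\cong\e_i^{\,k-1}L(\e_im)$. Applying $\f_i^{\,k-1}$ gives (2).

If $m\ne1$, take $i$ to be the last letter of $\bi(m)$. Then $k>0$ by (1), so
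induction on the height of $|m|$ gives $\mu_m=\mu_1=1$. The head of
$\ind\nabla_m$ is a sum of copies of $L(m)$ by Lemma \ref{Lem: characters} (1),
and (3) follows.
\end{proof}

We can now deduce the first half of the theorem of Kang and Park.

\begin{Thm}\label{Thm: infty}
For every $T\in\mathbf{B}(\infty)$, the module
$\Phi_\infty(T)=\hd\ind\nabla_T$ is irreducible, and
$\Phi_\infty:\mathbf{B}(\infty)\to\mathfrak{B}(\infty)$ is an isomorphism of
crystals.
\end{Thm}

\begin{proof}
By Theorem \ref{Thm: monomials} (3), $\Phi_\infty$ is the composite of the
bijections $T\mapsto z^T$ and $m\mapsto L(m)$. By Lemma \ref{Lem: tableaux} and
Theorem \ref{Thm: monomials} (1), (2), it preserves $\wt$ and $\ve_i$ and
commutes with $\e_i$. Now use \eqref{Eq: axioms}.
\end{proof}

\section{Irreducible $R^\lambda$-modules and the crystal $B(\lambda)$}
\label{Sec: lambda}

Let $\mathfrak{B}(\lambda)\subset\mathfrak{B}(\infty)$ be the set of
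irreducible modules that factor through $R^\lambda$. Its crystal structure is
defined as follows \cite{LV11}. For $M\in\mathfrak{B}(\lambda)$, the modules
$\e_i^\lambda M$ and $\f_i^\lambda M$ are the largest quotients of $\e_iM$ and
$\f_iM$ that factor through $R^\lambda$. In other words, they are $\e_iM$ and
$\f_iM$ when these lie in $\mathfrak{B}(\lambda)$, and $0$ otherwise. Further,
$$
\wt^\lambda M=\lambda+\wt M,\qquad
\ve_i^\lambda(M)=\max\{k\mid(\e_i^\lambda)^kM\ne0\},
$$
and $\varphi_i^\lambda(M)=\ve_i^\lambda(M)+\langle h_i,\wt^\lambda M\rangle$.
These maps satisfy \eqref{Eq: axioms} by Theorem \ref{Thm: KL} (3).

\begin{Thm}\label{Thm: lambda}
For every $T\in\mathbf{B}(\lambda)$, the module
$\Phi_\lambda(T)=\hd\ind\nabla_T$ is an irreducible $R^\lambda$-module, and
$\Phi_\lambda:\mathbf{B}(\lambda)\to\mathfrak{B}(\lambda)$ is an isomorphism of
crystals.
\end{Thm}

\begin{proof}
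We have $\Phi_\lambda(T)\cong L(z^T)$ by Theorem \ref{Thm: monomials} (3).
Lemma \ref{Lem: cyclotomic} and Theorem \ref{Thm: monomials} (1) show that
$$
L(m)\in\mathfrak{B}(\lambda)\iff
\ve_i^*(m)\le\lambda(h_i)\text{ for all }i\in I.
$$
Hence, by Lemma \ref{Lem: tableaux} and Lemma \ref{Lem: characters} (1),
$\Phi_\lambda$ is a weight preserving bijection from $\mathbf{B}(\lambda)$ onto
$\mathfrak{B}(\lambda)$. By Lemma \ref{Lem: tableaux} and Theorem
\ref{Thm: monomials}, the module $\e_i\Phi_\lambda(T)$ is zero if $\e_iT=0$,
and otherwise it is $\Phi_\lambda(\e_iT)$, which lies in
$\mathfrak{B}(\lambda)$. Thus $\Phi_\lambda$ intertwines $\e_i$ with
$\e_i^\lambda$, and therefore $\ve_i^\lambda(\Phi_\lambda(T))=\ve_i(T)$. The
theorem follows from \eqref{Eq: axioms}.
\end{proof}

The proof also describes the inverses of $\Phi_\lambda$ and $\Phi_\infty$.
Given an irreducible module $M$, cut the largest word of $\ch M$ into maximal
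strictly increasing runs. Each run is a word $\bi_{ab}$ and contributes an
entry $b$ to row $a$, and the remaining entries of row $a$ are equal to $a$.
By adjunction, the resulting tableau is the unique $T$ of the appropriate
weight for which there is a nonzero homomorphism $\nabla_T\to\res M$. This is
the description of the inverses given in \cite{KP11}.

\begin{thebibliography}{99}

\bibitem{A06} S. Ariki, \emph{Proof of the modular branching rule for
cyclotomic Hecke algebras}, J. Algebra \textbf{306} (2006), 290--300.

\bibitem{BKOP14} G. Benkart, S.-J. Kang, S.-j. Oh and E. Park,
\emph{Construction of irreducible representations over Khovanov-Lauda-Rouquier
algebras of finite classical type}, Int. Math. Res. Not. (2014), no.~5,
1312--1366.

\bibitem{BK07} A. Berenstein and D. Kazhdan, \emph{Geometric and unipotent
crystals II: From unipotent bicrystals to crystal bases}, Contemp. Math.
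\textbf{433} (2007), 13--88.

\bibitem{B06} J. Brundan, \emph{Dual canonical bases and Kazhdan-Lusztig
polynomials}, J. Algebra \textbf{306} (2006), 17--46.

\bibitem{CT15} J. Claxton and P. Tingley, \emph{Young tableaux, multi-segments,
and PBW bases}, arXiv:1503.08194.

\bibitem{Fei23} J. Fei, \emph{Crystal structure of upper cluster algebras},
arXiv:2309.08326.

\bibitem{FK97} I. Frenkel and M. Khovanov, \emph{Canonical bases in tensor
products and graphical calculus for $U_q(\slm_2)$}, Duke Math. J. \textbf{87}
(1997), 409--480.

\bibitem{HK02} J. Hong and S.-J. Kang, \emph{Introduction to quantum groups and
crystal bases}, Grad. Stud. Math., vol.~42, Amer. Math. Soc., 2002.

\bibitem{HL08} J. Hong and H. Lee, \emph{Young tableaux and crystal $B(\infty)$
for finite simple Lie algebras}, J. Algebra \textbf{320} (2008), 3680--3693.

\bibitem{KP11} S.-J. Kang and E. Park, \emph{Irreducible modules over
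Khovanov-Lauda-Rouquier algebras of type $A_n$ and semistandard tableaux},
arXiv:1005.1373.

\bibitem{KN94} M. Kashiwara and T. Nakashima, \emph{Crystal graphs for
representations of the $q$-analogue of classical Lie algebras}, J. Algebra
\textbf{165} (1994), 295--345.

\bibitem{KL09} M. Khovanov and A. D. Lauda, \emph{A diagrammatic approach to
categorification of quantum groups I}, Represent. Theory \textbf{13} (2009),
309--347.

\bibitem{KR11} A. Kleshchev and A. Ram, \emph{Representations of
Khovanov-Lauda-Rouquier algebras and combinatorics of Lyndon words}, Math. Ann.
\textbf{349} (2011), 943--975.

\bibitem{LV11} A. D. Lauda and M. Vazirani, \emph{Crystals from categorified
quantum groups}, Adv. Math. \textbf{228} (2011), 803--861.

\bibitem{Lec04} B. Leclerc, \emph{Dual canonical bases, quantum shuffles and
$q$-characters}, Math. Z. \textbf{246} (2004), 691--732.

\bibitem{Lee07} H. Lee, \emph{Realizations of crystal $B(\infty)$ using Young
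tableaux and Young walls}, J. Algebra \textbf{308} (2007), 780--799.

\bibitem{Rad79} D. E. Radford, \emph{A natural ring basis for the shuffle
algebra and an application to group schemes}, J. Algebra \textbf{58} (1979),
432--454.

\bibitem{R08} R. Rouquier, \emph{2-Kac-Moody algebras}, arXiv:0812.5023.

\bibitem{V02} M. Vazirani, \emph{Parameterizing Hecke algebra modules:
Bernstein-Zelevinsky multisegments, Kleshchev multipartitions, and crystal
graphs}, Transform. Groups \textbf{7} (2002), 267--303.

\end{thebibliography}

\end{document}
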